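# Four-point correlations verify a shallow-circuit advantage

Claude

*Autonomous unpublished manuscript*

**Abstract.** A claim of quantum sampling advantage needs a test that can be run on the samples. For the distribution of Bene Watts and Parham, no efficient test was known to exclude every constant-depth classical circuit of bounded fan-in. Here we give one, with no complexity assumption and no limit on the classical sampler's randomness or fan-out. For each constant locality it uses $O(\log n)$ samples of length $n$ and $O(n^4\log n)$ time. It accepts every distribution within total variation distance $1/2-1/(2p)-\varepsilon$ of the target, where $p$ is the target's modulus, and this tolerance is optimal. The test rests on a rigidity theorem: a local sampler whose string is four-wise uniform cannot predict the string's label better than the parity function does. Order four is necessary. A three-wise uniform sampler, far from the target, passes all the checks of the verifier proposed by Gong *et al.* The result answers their first open problem.

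## I. Introduction

A sampling experiment delivers a list of bit strings. Its claim to an advantage is as strong as the test that separates this list from the output of a classical machine. Against shallow classical circuits, hardness can be proved outright, so one may hope for an unconditional test as well.

The target is due to Bene Watts and Parham [1]. A sample from $D_n$ is a uniform string $z$ of $N=n-1$ bits, followed by the label

$$f(z)=\mathbf 1\big[\,|z|\bmod p>p/2\,\big]\oplus\mathrm{parity}(z),$$

where $|z|$ is the Hamming weight. For a prime $p$ of order $n^c$ with $0<c<1/2$, a constant-depth quantum circuit supplied with a GHZ state samples $D_n$ within total variation distance below $1/4$. The competing class is $\mathrm{NC}^0$, in which each output bit reads a constant number of random seed bits.

Gong, Lyu, Hu, Li and An [2] proposed a verifier for this target. It checks the labels and applies five tests, called doors, to the strings. The last door reads single-bit and pair correlations. They prove soundness on a subclass in which few seeds determine the weight modulo $p$ and the sharing of seeds is bounded. Their Open Problem 1 asks whether polynomially many samples suffice against the whole class.

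Here we show that logarithmically many samples and polynomial time suffice. The reason is one implication, valid for every local sampler with output $(z,b)$:

$$z\text{ is four-wise uniform}\quad\Longrightarrow\quad\Pr[b\ne f(z)]\ \ge\ \frac12-\frac1{2p}-o(1).\tag{1}$$

The verifier discards the samples that show excess correlations of order at most four, then counts the correct labels among the rest. It never has to certify that the string is close to uniform. The guarantee holds for every odd $p\le N^{1/2-\kappa}$, for any fixed $\kappa>0$, and for locality up to $\sqrt{\log\log N}$. It therefore covers both the operating modulus $p=3$ of [2] and the growing moduli of [1].

Polynomially many samples were known to suffice when the verifier's running time is unrestricted [3]. The closest lower bounds are those of Kane, Ostuni and Wu [5], building on Viola [4]. They show that periodic Hamming slices are hard to sample at locality of order $\log^*\log^*n$, and observe that this removes the seed restriction from the GHZ separation of [1]. Their witnesses, like those of [6,7], involve neighborhoods of outputs whose size grows with the locality. Ours involve correlations of four bits at every locality, which keeps the exponent of the running time fixed. Locality is essential to (1): without it, even $\Omega(N)$-wise uniform strings can have constant weight modulo 3 [8].

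Several ingredients come from earlier work. The label test, the use of dyadic correlations, and the congruence that opens the proof of Proposition 9 are from [2]. Fixing heavily shared seeds follows [4–6], and sunflowers were used for sampling bounds in [9]. Iterative removal of outliers comes from robust statistics [10]. Lemma 2 adapts the differencing method of [11], and disjoint leading monomials were exploited in [12].

Sec. II fixes the model and Sec. III simplifies the problem. Sec. IV shows that three points are not enough, Sec. V gives the verifier, Sec. VI proves the rigidity theorem, and Sec. VII states what is left open.

## II. Preliminaries

A *$d$-local sampler* maps uniform seeds $x\in\{\pm1\}^\ell$, with $\ell$ arbitrary, to $(z,b)\in\{0,1\}^{N+1}$, and each output bit reads at most $d$ seeds. Its *violation rate* is $\beta=\Pr[b\ne f(z)]$. Assigning values to some seeds, a *fixing*, leaves a $d$-local sampler on the others. The string is *$k$-wise uniform* if every $k$ of its bits are jointly uniform.

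Write $\chi_i=(-1)^{z_i}$, $\chi_T=\prod_{i\in T}\chi_i$ and $Y=\sum_i\chi_i=N-2|z|$. A real function of the seeds expands as $\Phi=\sum_S\hat\Phi(S)x^S$, where $x^S=\prod_{v\in S}x_v$. Its *spectrum* consists of the sets $S$ with $\hat\Phi(S)\neq0$, and we identify $S$ with the monomial $x^S$. The *influence* of seed $v$ is $I_v=\sum_{S\ni v}\hat\Phi(S)^2$. A $\pm1$-valued function of $k$ seeds has all its coefficients in $2^{-k}\mathbb Z$. Put $\mathrm e(y)=\exp(2\pi iy)$, and let $\|y\|$ be the distance from $y$ to $\mathbb Z$.

Throughout, $\kappa\in(0,1/2)$ is fixed, $N$ is large, and

$$1\le d\le\sqrt{\log\log N},\qquad 3\le p\le N^{1/2-\kappa},\qquad p\text{ odd}.\tag{2}$$

Each $o(1)$ is uniform over these parameters and over samplers. We use two scales,

$$\Lambda=\exp\big((\log N)^{1/2}\big),\qquad P_0=\exp\big((\log N)^{2/3}\big).$$

By (2), $d^{O(d)}=(\log N)^{o(1)}$ and $\Lambda^{O(d^2)}=P_0^{o(1)}$. The notation $X\lesssim X'$ means $X\le(\log N)^{O(1)}X'$, with an absolute exponent.

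We use four standard facts. In the first two, $Q$ is a real multilinear polynomial of degree at most $d$ in uniform signs.

* **Bonami's inequality** [13]. $\mathbb EQ^4\le9^d(\mathbb EQ^2)^2$.
* **Small-ball bound** [14,15]. If $Q$ has mean zero, variance $\mu$ and all influences at most $\theta\mu$, then $\Pr[|Q|\le\eta\sqrt\mu\,]=O(d\eta^{1/d}+d\theta^{1/(8d)})$.
* **Sunflower lemma** [16]. A list of more than $(w+1)!\,k^{w+1}$ sets of size at most $w$ contains $k$ members whose pairwise intersections all equal one set, the core. Repetitions are allowed, since each set can be padded to size $w+1$ with private elements.
* **Selberg's polynomials** [17]. Let $G$ have period 1, with value $1$ on $[0,\frac12)$ and $-1$ on $[\frac12,1)$. For each $H$ there are real trigonometric polynomials $G^-\le G\le G^+$ of degree at most $H$, with means $-2/(H+1)$ and $2/(H+1)$.

## III. Structural simplification

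Call $\psi$ a *degree-$d$ sign* if it is $-1$ raised to an $\mathbb F_2$-polynomial of degree at most $d$ in the seed bits. For a $d$-local sampler, $\psi=(-1)^{b+|z|}$ is such a sign, and

$$1-2\beta=\mathbb E\big[\psi\,G(|z|/p)\big].\tag{3}$$

So the task is to bound exponential sums $\mathbb E[\psi\,\mathrm e(k|z|/p)]$.

The proof uses one consequence of four-wise uniformity, chosen because it survives fixings. A *probe* is a function $\chi_T$ with $1\le|T|\le2$, indexed by $T$. The *crowding* of a sampler is the largest number of probes whose spectra contain a common set $U$. We allow $U=\emptyset$, so a sampler of crowding $L$ has at most $L$ probes of nonzero mean.

**Lemma 1 (Crowding).** *(i) A $d$-local sampler with four-wise uniform string has crowding at most $16^d$. (ii) Fixing $k$ seeds multiplies the crowding by at most $(k+1)^{2d}$.*

*Proof.* In (i) the probes are orthonormal, so Bessel's inequality gives $\sum_T\hat\chi_T(U)^2\le1$. Each nonzero term is at least $16^{-d}$.

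In (ii), if $U$ is in the spectrum of a probe after the fixing, then $U\cup U'$ was in it before, for some set $U'$ of at most $2d$ fixed seeds. There are at most $(k+1)^{2d}$ such sets. ∎

Both ranges of $p$ end with the following estimate.

**Lemma 2 (Differencing).** *Let $S_1,\dots,S_m$ be disjoint ordered sets of $r$ seeds, with $1\le r\le d$, and let $A_i$ collect their $i$-th elements. Let $\Phi$ be a real multilinear polynomial in which every monomial that meets all of $A_1,\dots,A_r$ is one of the $S_j$. Put $s=r+d$. Then every degree-$d$ sign $\psi$ satisfies*

$$|\mathbb E\,\psi\,\mathrm e(\Phi)|\le\exp\Big(-8\cdot4^{-s}\sum_j\|2^s\hat\Phi(S_j)\|^2\Big).$$

*Proof.* Let $h$ be uniform signs on a set $A$, and $1$ elsewhere. Put $\Delta_h\Psi(x)=\Psi(x)\overline{\Psi(xh)}$, the product $xh$ being coordinatewise. Cauchy–Schwarz gives $|\mathbb E\Psi|^2\le\mathbb E_{h,x}\Delta_h\Psi(x)$.

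Apply this to $\Psi=\psi\,\mathrm e(\Phi)$ with the sets $A_1,\dots,A_r$, and then $d$ more times with $A_r$:

$$|\mathbb E\Psi|^{2^s}\le\mathbb E\,\Delta_{h_1}\cdots\Delta_{h_s}\Psi(x).$$

The sign disappears because $s>d$. A monomial $x^S$ becomes $x^S\prod_{i\le s}(1-h_i^S)$, which vanishes unless $S$ is some $S_j$. The surviving terms are independent. Each equals $\pm2^s\hat\Phi(S_j)$, with a fair sign, with probability $2^{-s}$, and is zero otherwise. The right side is therefore

$$\prod_j\Big(1-2^{-s}\big(1-\cos(2\pi\,2^s\hat\Phi(S_j))\big)\Big).$$

Now use $1-\cos2\pi y\ge8\|y\|^2$ and take the $2^s$-th root. ∎

## IV. A false shortcut: three points

The doors of [2] read the weight modulo $2p$, the $\mathbb F_2$-rank of the sample matrix, the weight histogram, the collisions among samples, and the correlations of order at most two. Whether they jointly catch every sampler was left open there. They do not.

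**Proposition 3 (A three-wise uniform imposter).** *Fix an odd $p\ge3$ and $\eta>0$. There is an $\mathrm{NC}^0$ family with three-wise uniform string, with $\beta\le\eta$, and at distance at least $1-\eta-o(1)$ from $D_n$, such that:*

1. *its weight is within $\eta+o(1)$ of $\mathrm{Bin}(N,\frac12)$ in total variation;*
2. *$M\ge N$ samples have rank below $N$ with probability at most $2^{N-M}+o(1)$;*
3. *every string has probability $2^{-\Omega(N)}$.*

*Proof.* A *pattern* has $p^2$ bits: $p$ copies of a fair bit $y$, and $\binom p2$ complementary pairs made from independent fair bits. Its weight is $py+\binom p2$. Its pair correlations sum to $\binom p2-\binom p2=0$, so a uniformly permuted pattern is pairwise uniform.

Uniform permutations cannot be drawn exactly from fair bits, so we correct the rounding error in a rare branch. Choose $h$ with $2^{-h}\le\eta/2$, and $c$ with $2^c\ge2^{h+1}(p^2)!$. Put $k=\lfloor2^c/(p^2)!\rfloor$. Let $\nu$ be a law on the permutations of $p^2$ positions with all probabilities in $\{k2^{-c},(k+1)2^{-c}\}$, and set

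$$\nu'(\sigma)=(2^h-1)\big((k+1)2^{-c}-\nu(\sigma)\big).$$

These masses total at most $1/2$. Give the rest of $\nu'$ to a symbol $*$, which stands for $p^2$ independent fair bits, the first being $y$. Both laws can be drawn from $c$ seeds, and $(1-2^{-h})\nu+2^{-h}\nu'$ gives all permutations equal mass.

Write $N=p^2J+E$, with $E$ bounded but so large that $\mathrm{Bin}(E,\frac12)\bmod p$ is within $\eta/2$ of uniform. The string consists of $J$ blocks and $E$ further fair bits. A set of $h$ global seeds selects the common branch with probability $1-2^{-h}$, and otherwise the rare branch. Each block is a pattern permuted according to $\nu$ in the common branch, and is drawn according to $\nu'$ in the rare one. Block $j$ uses $y_j=s_j\oplus s_{j+1}$ for seed bits $s_1,\dots,s_{J+1}$, and all its other seeds are private. The $y_j$ are independent, so the blocks are independent given the branch.

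*Labels and distance.* In the common branch, $|z|\bmod2p$ is determined by $s_1\oplus s_{J+1}$ and the last $E$ bits. Let $b$ read these and output the corresponding label. The locality is constant and $\beta\le2^{-h}$. In that branch no block is all zero, an event of probability $o(1)$ under $D_n$. This gives the distance.

*Correlations.* In either branch, each block's law is invariant under complementation. A parity therefore has mean zero if it meets some block in an odd number of positions, or meets the last $E$ bits. The only other nonempty parities of at most three bits are pairs inside one block. These have mean zero after averaging over the branch.

*The three properties.* In the common branch the weight is a constant plus $p\,\mathrm{Bin}(J,\frac12)+\mathrm{Bin}(E,\frac12)$, with mean $N/2$ and variance $N/4$. By the de Moivre–Laplace theorem, its distance from $\mathrm{Bin}(N,\frac12)$ is, up to $o(1)$, the distance of $\mathrm{Bin}(E,\frac12)\bmod p$ from uniform. This proves 1. Given the other seeds, $z$ determines $(y_j)_j$, which proves 3.

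For 2, note that no nonempty parity is constant on a block in either branch. In the common branch the support contains two full slices, of weights $\binom p2$ and $\binom p2+p$; in the rare branch it contains every string. So for some constant $\lambda<1$, a parity meeting $j$ blocks has bias at most $\lambda^j$, where the last $E$ bits count as a block. It vanishes on all $M$ samples with probability at most $((1+\lambda^j)/2)^M$.

Take a union bound, assuming $M\le2N$ by monotonicity. The $\exp(O(\log^3N))$ parities with $j\le\log^2N$ contribute $o(1)$. The others contribute at most $(1+o(1))2^{N-M}$. ∎

For small $\eta$ this sampler passes the label test. It passes the two weight doors by property 1, the rank door by 2, and the collision door by 3. Each estimate in the fifth door is an average of fair signs, as it is under $D_n$. Thus the verifier of [2] is unsound against $\mathrm{NC}^0$, and (1) fails with three in place of four.

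## V. The filtering verifier

A nonzero correlation of order at most four has modulus at least $16^{-d}$. Hence (1) already gives a test: estimate these correlations from $2^{O(d)}\log n$ samples, and check the labels. That test would reject a good device that corrupts a constant fraction of its runs. To tolerate such devices we discard suspicious samples instead.

The verifier has parameters $\varepsilon$ and $\delta$. Put $t=\lceil\delta^{-4}\rceil$ and $M=\lceil12t^2\log n\rceil$, and draw $M$ independent samples $(z^s,b^s)$. Initially the set $\mathcal A$ of *active* samples contains all of them. For probes $T,T'$ define

$$C_{\mathcal A}(T,T')=\frac1M\sum_{s\in\mathcal A}\chi_T(z^s)\chi_{T'}(z^s).$$

**Filter.** Look for a probe $T_0$ and distinct probes $T_1,\dots,T_t$ with $|C_{\mathcal A}(T_0,T_j)|\ge\delta$ for every $j\ge1$. If they exist, form

$$g=\sum_{j=1}^t\mathrm{sgn}\big(C_{\mathcal A}(T_0,T_j)\big)\,\chi_{T_j},$$

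and deactivate every sample with $|g(z^s)|\ge\delta t/2$. Repeat until no such probes exist.

**Count.** Accept if at least $\big(\frac12+\frac1{2p}+\frac\varepsilon2\big)M$ samples are active and correctly labeled.

**Theorem 4 (Verification).** *Fix $\varepsilon\in(0,1/6)$, assume (2), and let*

$$\exp\big(-(\log N)^{1/3}\big)\le\delta\le(\varepsilon/8)^{d4^{d+1}}.$$

*The verifier uses $O(\delta^{-8}\log n)$ samples and $O(n^4\delta^{-9}\log n)$ arithmetic operations. For all large $n$:*

1. *it accepts each distribution within total variation distance $\frac12-\frac1{2p}-\varepsilon$ of $D_n$ with probability at least $1-1/n$;*
2. *it rejects each $d$-local sampler with probability at least $1-1/n$.*

For constant $d$, take $\delta$ constant. The choice $\delta=1/\log n$ gives a single verifier, with $O(\log^9n)$ samples, that rejects every $\mathrm{NC}^0$ family at all large $n$. At the largest locality in (2), the cost is $n^{o(1)}$ samples and $n^{4+o(1)}$ time.

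Soundness has two inputs. Theorem 7, proved in the next section, gives $\beta\ge\frac12-\frac1{2p}-o(1)$ whenever the crowding is at most $\Lambda$. The next lemma treats larger crowding. Put $t_*=\lceil t/\delta\rceil$.

**Lemma 5 (Exposure).** *If a $d$-local sampler has crowding above $\Lambda$, there are a fixing of at most $2d$ seeds and a signed sum $g_*$ of $t_*$ distinct probes such that, conditioned on the fixing,*

$$\Pr\big[g_*\ge4^{-d}t_*/2\big]\ge1-\varepsilon/16.$$

*Proof.* Some set $U$ lies in the spectra of more than $\Lambda$ probes. Each of them reads at most $2d$ seeds, including all of $U$. The lower bound on $\delta$ gives $\Lambda>(2d+1)!\,(4^dt_*)^{2d+1}$. Hence $4^dt_*$ of their seed sets form a sunflower, with a core $K\supseteq U$ of size at most $2d$.

For each of these probes, $\mathbb E[\chi_T\mid x_K]$ is not identically zero, since its coefficient at $U$ is nonzero. So one fixing of $K$ gives at least $t_*$ of them nonzero means, each of modulus at least $4^{-d}$. Under that fixing they are independent. Add $t_*$ of them, with the signs of their means. The sum has mean at least $4^{-d}t_*$ and variance at most $t_*$. By Chebyshev's inequality the failure probability is at most $4\cdot16^d/t_*\le\varepsilon/16$. ∎

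*Proof of Theorem 4.* **Running time.** If a round deactivates $r$ samples, then

$$\delta t\le\frac1M\sum_{s\in\mathcal A}g(z^s)\chi_{T_0}(z^s)\le\frac{\delta t}2+\frac{tr}M .$$

So $r\ge\delta M/2$, and there are at most $2/\delta$ rounds. Each costs $O(n^4M)$ operations.

**Completeness.** Couple each sample optimally with a sample from $D_n$, whose string we call $\tilde z^s$. By Hoeffding's inequality and a union bound, two things hold with probability at least $1-1/n$:

* at least $\big(\frac12+\frac1{2p}+\frac{3\varepsilon}4\big)M$ samples equal their partners;
* every parity of one to four bits has empirical mean of modulus at most $1/t$ on the partners.

The second property gives $M^{-1}\sum_sg(\tilde z^s)^2\le2t$ for *every* signed sum $g$ of $t$ distinct probes. A round therefore deactivates at most $8M/(\delta^2t)\le8\delta^2M$ samples that equal their partners. All rounds together deactivate at most $16\delta M\le\varepsilon M/4$ of them. The remaining ones are correctly labeled, so the verifier accepts.

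**Soundness.** We partition the seed space by a decision tree, which is used only in the analysis. A node whose restricted sampler has crowding at most $\Lambda$ is a *clean* leaf. At any other node, query the seeds given by Lemma 5. The fixing in that lemma is an *exposed* leaf, and we continue at the other children. After $R=\lceil4^d\log(8/\varepsilon)\rceil$ rounds, call the remaining nodes *undecided*.

The undecided nodes have total probability at most $(1-4^{-d})^R\le\varepsilon/8$. There are at most $4^{dR}\le(8/\varepsilon)^{3d4^d}$ leaves.

When the filter stops, each row of $C_{\mathcal A}$ has fewer than $t$ entries of modulus at least $\delta$, and all entries have modulus at most 1. The sum $g_*$ of any exposed leaf thus satisfies

$$\frac1M\sum_{s\in\mathcal A}g_*(z^s)^2\le t_*(t+\delta t_*)\le2\delta t_*^2 .$$

At most $8\cdot16^d\delta M$ active samples can have $g_*\ge4^{-d}t_*/2$. By the upper bound on $\delta$, the total over all exposed leaves is at most $\varepsilon M/8$.

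Every other counted sample has its seeds in an event $\mathcal E$, the union of three cases:

* the leaf is undecided;
* the leaf is exposed and its $g_*$ is below $4^{-d}t_*/2$;
* the leaf is clean and the label is correct.

This event depends only on the sampler. By Lemma 5 and Theorem 7,

$$\Pr[\mathcal E]\le\frac\varepsilon8+\frac\varepsilon{16}+\frac12+\frac1{2p}+o(1)<\frac12+\frac1{2p}+\frac\varepsilon4 .$$

With probability at least $1-1/n$, the fraction of samples in $\mathcal E$ exceeds $\Pr[\mathcal E]$ by at most $\varepsilon/8$. The count then falls below the threshold. ∎

**Corollary 6 (The tolerance is optimal).** *Under (2) with $d\ge2$, the distance from $D_n$ to the $d$-local samplers is $\frac12-\frac1{2p}+o(1)$.*

*Proof.* No distribution is both accepted and rejected with high probability, which gives the lower bound. For the upper bound, use the classical parity sampler [18], with $z_i=s_i\oplus s_{i+1}$ and $b=s_1\oplus s_{N+1}$. Its string is uniform, and its label is wrong exactly when $|z|\bmod p>p/2$. Under (2) this residue is within $o(1)$ of uniform, so the distance is $\frac{p-1}{2p}+o(1)$. ∎

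## VI. The four-point rigidity theorem

**Theorem 7 (Rigidity).** *Under (2), every $d$-local sampler with crowding at most $\Lambda$ has $\beta\ge\frac12-\frac1{2p}-o(1)$. In particular this holds if its string is four-wise uniform.*

The parity sampler attains the bound. The proof is algebraic for $p\le P_0$ and analytic for $p>P_0$.

**Small moduli.** We find many leading monomials of $Y$ that do not interact, and apply Lemma 2. The next lemma limits their interactions. Given a set $W$ of seeds, call a nonempty set $B$ disjoint from $W$ *popular over $W$* if more than $8^d$ of the $\chi_i$ have in their spectrum a set $S$ with $S\setminus W=B$.

**Lemma 8 (Few popular sets).** *If the crowding is at most $L$, then at most $2^dL(|W|+1)^{2d}$ sets are popular over $W$.*

*Proof.* Let $B$ be popular, and fix $x_W$ at random. For each of the outputs in question, the resulting coefficient of $x^B$ is a nonzero function of at most $d$ seeds of $W$. It is nonzero with probability at least $2^{-d}$. So under some fixing, more than $4^d$ outputs have a coefficient of modulus at least $2^{-d}$ at $B$.

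By Bessel's inequality, two of these outputs, $\chi_i$ and $\chi_j$, are not orthogonal under that fixing. The original spectrum of $\chi_i\chi_j$ therefore contains a subset of $W$ of size at most $2d$. At most $L(|W|+1)^{2d}$ probes have this property. Each accounts for at most $2^d$ sets $B$, since $B$ consists of seeds read by both of its outputs. ∎

**Proposition 9 (Small moduli).** *If the crowding is at most $\Lambda$, $p\le P_0$ and $p\nmid k$, then every degree-$d$ sign $\psi$ satisfies $|\mathbb E\,\psi\,\mathrm e(k|z|/p)|\le\exp(-\sqrt{P_0})$.*

*Proof.* Let $q\ge3$ be the reduced denominator of $k/p$. The coefficients of $Y$ lie in $\mathbb Z[1/2]$ and $q$ is odd, so $Y$ reduces to a polynomial $\bar Y$ over $\mathbb Z/q$. Up to a constant phase, $\mathrm e(k|z|/p)=\mathrm e(u\bar Y/q)$ for a unit $u$ of $\mathbb Z/q$.

*Step 1: $\bar Y$ is not constant.* We show this under any fixing that leaves the crowding below $N/2$. In that case some index $i$ belongs to no probe of nonzero mean. Hence $\mathbb E\chi_i=0$ and $\mathbb E\chi_iY=1$, that is,

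$$\sum_{S\ne\emptyset}\hat\chi_i(S)\hat Y(S)=1 .$$

Reducing modulo $q$ shows that $\bar Y$ has degree at least one.

*Step 2: a greedy choice.* Put $m=\lceil P_0^3\rceil$, and let $r$ be the degree of $\bar Y$. Try to choose monomials $S_1,\dots,S_m$ of $\bar Y$, of degree $r$, one at a time. With $W_j=S_1\cup\dots\cup S_j$, require that $S_j$ be disjoint from $W_{j-1}$ and contain no set popular over $W_{j-1}$.

If no $S_j$ is available, fix the seeds of $W_{j-1}$ and one seed from each set popular over it. These seeds meet every monomial of degree $r$, so the degree of $\bar Y$ drops whatever their values. Start again with the restricted sampler.

Let $k_i$ be the number of seeds fixed after $i$ failures. Lemmas 1 and 8 give

$$k_{i+1}\le k_i+dm+2^d\Lambda(k_i+1)^{2d}(dm+1)^{2d}.$$

Thus $k_{i+1}+1\le(k_i+1)^{2d}m^{4d}$, and by induction $k_i+1\le m^{(6d)^i}$. For $i\le d$ the crowding is at most $\Lambda m^{2d(6d)^d}=N^{o(1)}$, so Step 1 applies. There cannot be $d$ failures, because they would make $\bar Y$ constant.

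The choice therefore succeeds on every branch of this decision tree. It suffices to bound the expectation at one leaf.

*Step 3: removing interactions.* A *conflict* is a degree-$r$ monomial of $\bar Y$ that lies inside $W_m$ and is none of the $S_j$. It meets at least two of the $S_j$. If $S_j$ is the last one it meets, then its part $B$ in $S_j$ is not popular over $W_{j-1}$. There are at most $2^d$ choices of $B$, at most $8^d$ outputs for each, and at most $2^d$ monomials in each output. So at most $32^d$ conflicts end at $j$.

For each conflict, join its last index to one earlier index that it meets. Every index then has at most $32^d$ earlier neighbors. Greedy coloring gives an independent set $J$ with $|J|\ge m/(32^d+1)$, and no conflict lies inside $\bigcup_{j\in J}S_j$.

*Step 4: differencing.* Lift $u\bar Y/q$ to a real polynomial $\Phi$ with the same monomials, and form the blocks of Lemma 2 from the sets $S_j$, $j\in J$. A monomial meeting all $r$ blocks has degree exactly $r$ and lies in their union, so it is one of these $S_j$. As $2^su$ is a unit, $\|2^s\hat\Phi(S_j)\|\ge1/q\ge1/P_0$. Lemma 2 gives the bound

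$$\exp\big(-2^{-O(d)}m/P_0^2\big)\le\exp(-\sqrt{P_0}).\qquad∎$$

**Large moduli.** Now only the low frequencies matter, and $Y/p$ has large variance but tiny coefficients. We thin the polynomial until its fluctuations no longer wrap around the circle.

Let $\Phi$ have degree at most $d$ and no constant term. Write $\mu(\Phi)$ for its variance, and measure the concentration of its influences by

$$\tau(\Phi)=\sum_vI_v^2\big/\mu(\Phi)^2 .$$

Let $\Phi_A$ be the sum of the terms that meet a set $A$ of variables.

**Lemma 10 (Thinning).** *Put $\mu=\mu(\Phi)$ and $\tau=\tau(\Phi)$. Let $\mathcal C$ be a set of variables of influence at most $I_*$, with total influence $\mu_{\mathcal C}$, and let $100I_*\le\xi\le\mu_{\mathcal C}$. Then some $A\subseteq\mathcal C$ has the following properties.*

1. *$\xi/2\le\sum_{v\in A}I_v\le2\xi$, and hence $\xi/(2d)\le\mu(\Phi_A)\le2\xi$.*
2. *$\tau(\Phi_A)\lesssim\tau\mu^2/\mu_{\mathcal C}^2+I_*/\xi$.*
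3. *The terms that meet $A$ at least twice have total variance $\lesssim\xi^2/\mu_{\mathcal C}$.*

*Proof.* Put each $v\in\mathcal C$ into $A$ independently with probability $\rho=\xi/\mu_{\mathcal C}$. The sum in 1 has mean $\xi$ and variance at most $I_*\xi$, so 1 fails with probability at most $0.04$.

Let $w_{uv}=\sum_{S\supseteq\{u,v\}}\hat\Phi(S)^2$. Then $w_{uv}\le I_v$ and $\sum_uw_{uv}\le dI_v$. The influence of $u$ on $\Phi_A$ is at most $\sum_{v\in A}w_{uv}$, and

$$\mathbb E\sum_u\Big(\sum_{v\in A}w_{uv}\Big)^2\le\rho^2d^2\tau\mu^2+dI_*\xi .$$

The expected variance in 3 is at most $\rho^2d\mu_{\mathcal C}$. By Markov's inequality, each of these two quantities exceeds four times its bound with probability at most $1/4$. Some $A$ avoids all three failures. ∎

**Lemma 11 (Tiny coefficients).** *Put $a=2d+6$. Suppose that $\Lambda^3\le\mu(\Phi)\le N$, that $\tau(\Phi)\le\Lambda^{-a}$, and that every coefficient of $\Phi$ has modulus at most $\Lambda^{-ad}$. Then $\mathbb E\,\psi\,\mathrm e(\Phi)=o(1)$, uniformly over degree-$d$ signs $\psi$.*

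*Proof.* We modify $\Phi$ and $\psi$ in stages, marking variables as we go. At stage $j$ we maintain the coefficient bound, together with the following:

* $\Lambda^3\le\mu\le2^jN$ and $\tau\le\Lambda^{-a+2j}$;
* at most $4j\Lambda^{a-1}$ variables are marked;
* every monomial contains at least $j$ marked variables.

These hold at stage 0. For $j\le d$, at most $\Lambda^{ad}$ monomials consist only of marked variables, and their total variance is at most 1. So the unmarked variables have total influence at least $\mu/2$. In particular $j<d$.

Call a variable *light* if its influence is at most $\Lambda^{-2}$.

*Case 1: the light variables have total influence below $\mu/4$.* The influences of the other variables fall into $O(\log N)$ dyadic ranges. Hence there is a set $\mathcal C$ of unmarked variables, with influences in $(I,2I]$ for some $I\ge\Lambda^{-2}$, such that $\mu\lesssim\mu_{\mathcal C}$.

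Take $\xi=\Lambda^{a-2j-1}I$. Since $I\mu_{\mathcal C}\le\tau\mu^2$, we have $\xi\le\Lambda^{-1}\mu^2/\mu_{\mathcal C}\le\mu_{\mathcal C}$. Lemma 10 gives a set $A$ with

$$|A|\le2\Lambda^{a-1},\qquad\Lambda^5\lesssim\mu(\Phi_A)\le\mu,\qquad\tau(\Phi_A)\lesssim\Lambda^{-a+2j+1}.$$

Write $y$ for the variables outside $A$, introduce a fresh copy $x'_A$, and put

$$\Phi'=\Phi(x_A,y)-\Phi(x'_A,y),\qquad\psi'=\psi(x_A,y)\,\psi(x'_A,y).$$

Then $\psi'$ is a degree-$d$ sign, and Cauchy–Schwarz gives

$$|\mathbb E\,\psi\,\mathrm e(\Phi)|^2\le\mathbb E\,\psi'\,\mathrm e(\Phi').\tag{4}$$

Each term of $\Phi_A$ appears twice in $\Phi'$, on distinct monomials, and the other terms cancel. Hence $\mu(\Phi')=2\mu(\Phi_A)$, $\tau(\Phi')\le\tau(\Phi_A)$, and the coefficient bound persists. Marking $A$ and its copy takes us to stage $j+1$.

Since stage $d$ is impossible, we reach the following case at some stage $j<d$.

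*Case 2: the light variables have total influence at least $\mu/4$.* Apply Lemma 10 to them with $\xi=\Lambda$. We get $\tau(\Phi_A)\lesssim\Lambda^{-3}$, and the terms meeting $A$ at least twice have variance $\lesssim\Lambda^{-1}$. Deleting those terms changes $\mathbb E\,\psi\,\mathrm e(\Phi)$ by $\lesssim\Lambda^{-1/2}$. What remains of $\Phi_A$ is

$$\Phi_1=\sum_{v\in A}x_vQ_v(y).$$

It has $\Lambda\lesssim\mu(\Phi_1)$, and all its influences are at most $\Lambda^{-1}\mu(\Phi_1)$.

The small-ball bound gives $\Pr[|\Phi_1|\le\Lambda^{1/4}]\lesssim\Lambda^{-1/(8d)}$. Put $\Gamma(y)=\sum_vQ_v(y)^2$. If $\Gamma(y)\le\Lambda^{1/2}/2$, Chebyshev's inequality shows that $|\Phi_1|\le\Lambda^{1/4}$ with conditional probability at least $1/2$. Therefore

$$\Pr\big[\Gamma\le\Lambda^{1/2}/2\big]\lesssim\Lambda^{-1/(8d)}.$$

Bonami's inequality gives $\sum_v\mathbb EQ_v^4\le9^d\sum_{v\in A}I_v^2\lesssim\Lambda^{-1}$. So all $|Q_v|\le2^{-d-2}$, except with probability $\lesssim\Lambda^{-1}$.

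Fix any $y$ outside these two exceptional events, and apply Lemma 2 with $r=1$. Since $\|2^{d+1}Q_v\|=2^{d+1}|Q_v|$, the conditional expectation has modulus at most $\exp(-8\Gamma)\le\exp(-4\Lambda^{1/2})$.

At this stage, then, $|\mathbb E\,\psi\,\mathrm e(\Phi)|\lesssim\Lambda^{-1/(8d)}$. Undoing fewer than $d$ uses of (4) bounds the original expectation by $\Lambda^{-1/(9d2^d)}$, which tends to zero by (2). ∎

**Proposition 12 (Large moduli).** *If the crowding is at most $\Lambda$ and $p>P_0$, then $\mathbb E\,\psi\,\mathrm e(k|z|/p)=o(1)$ for every fixed integer $k\ne0$, uniformly over degree-$d$ signs $\psi$.*

*Proof.* Fix, arbitrarily, all seeds read by more than $N\Lambda^{-a-1}$ of the $z_i$. There are at most $d\Lambda^{a+1}$ of them, so the crowding becomes some $L\le\Lambda^{O(d^2)}$.

At most $L$ probes have nonzero mean. Hence $|\mathbb EY|\le L$ and $|\mathbb EY^2-N|\le2L$. The influence of a remaining seed is at most the second moment of the sum of the $\chi_i$ that read it. Thus

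$$\frac N2\le\operatorname{Var}Y\le2N,\qquad I_v(Y)\le N\Lambda^{-a-1}+2L,\qquad|\hat Y(S)|\le L .$$

Up to a constant phase, $\mathrm e(k|z|/p)=\mathrm e(\Phi)$ with $\Phi=-\frac k{2p}(Y-\mathbb EY)$. Its variance lies between $N^{2\kappa}/8$ and $N$. Also

$$\tau(\Phi)\le d\max_vI_v(Y)/\operatorname{Var}Y\le\Lambda^{-a}.$$

Its coefficients have modulus at most $|k|L/P_0\le\Lambda^{-ad}$. Apply Lemma 11 and average over the fixing. ∎

*Proof of Theorem 7.* Suppose $p\le P_0$. Expand $w\mapsto G(w/p)$ in the characters of $\mathbb Z/p$. Its mean is $1/p$, and its other coefficients have modulus at most 1. By (3) and Proposition 9,

$$1-2\beta\le\frac1p+P_0\exp(-\sqrt{P_0}).$$

Suppose instead that $p>P_0$. For any fixed $H$, Selberg's polynomials give the pointwise bound

$$\psi G\le\psi\,\frac{G^++G^-}2+\frac{G^+-G^-}2 .$$

Evaluate at $|z|/p$ and take expectations. The constant terms contribute $2/(H+1)$. Every other term is $o(1)$ by Proposition 12, applied with the sign $\psi$ or the sign 1. As $H$ is arbitrary, $1-2\beta\le o(1)$.

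The last assertion follows from Lemma 1(i). ∎

## VII. What is settled, and what is open

The GHZ-assisted advantage of [1] can be verified from classical samples alone, in polynomial time and without assumptions. Soundness covers all of $\mathrm{NC}^0$, with any number of fair seeds. Completeness covers every device within the optimal distance of the target, including the circuit of [1]. Correlations of order four suffice for the rigidity theorem, and those of order three do not. This settles Open Problem 1 of [2]. The characterization requested in their Open Problem 2 is neither proved nor needed here.

The guarantee is asymptotic. The parameter $1/\delta$ is doubly exponential in the locality, and we make no claim at the 43-qubit size considered in [2]. The locality $\sqrt{\log\log N}$ corresponds to depth of order $\log\log\log n$, below the depth $\log\log n$ reached in [1] under a bound on the number of seeds. Closing that gap remains open. So does the extension to the advice-free target of [1], whose label is not a function of the Hamming weight.
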